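\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\OJ}{\Omega_{\rm jump}}
\newcommand{\OC}{\Omega_{\rm creep}}
\newcommand{\I}[1]{I_{\{#1\}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{The Price of Illiquidity in Optimal Stopping\\ with Costly Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent can exercise an option only when an offer arrives, and can pay to make offers arrive faster. Hobson and Zeng introduced this problem and analysed it for a perpetual call on exponential Brownian motion. We find how much value the agent loses, to leading order as search becomes efficient, for an arbitrary cost of effort and an arbitrary jump-diffusion with Lipschitz coefficients. The dimension and the horizon may be finite or infinite, the noise may be degenerate, and nothing is assumed about the exercise boundary. For almost every strike, illiquidity acts as an explicit fee paid at the classical exercise time. There are only two formulae for the fee: one if the process jumps into the stopping region, and one if it creeps in. In the second case the effort at the moment of sale is governed by a uniform random variable. In scale-invariant models, such as those for basket and Asian options, there are at most two exceptional strikes.
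\end{abstract}

\section{Introduction}

An asset which cannot be sold at will is worth less than one which can, and a model of liquidity ought to say how much less. Rogers and Zane~\cite{RZ} asked this question for portfolio choice, with trading restricted to the event times of a Poisson process, and Dupuis and Wang~\cite{DW} asked it for optimal stopping. Hobson and Zeng~\cite{HZ} made liquidity a matter of choice: their agent generates offers at rate $\lambda$ by paying $C(\lambda)$ per unit time. Even for a perpetual call on exponential Brownian motion the value then solves a nonlinear equation, which is generally solved numerically, and the form of the solution varies with $C$.

For a constant rate there is a general theory. Lempa~\cite{Lempa} treats linear diffusions, Lange, Ralph and St{\o}re~\cite{LRS} treat problems in several dimensions, and Liang~\cite{Liang} shows that the constraint is equivalent to the penalty method for obstacle problems. Lange and Ralph~\cite{LR} determine, for Hunt processes, when the value converges to the classical one as $\lambda\uparrow\infty$. Less is known about the size of the loss. Dupuis and Wang read it off from their explicit solution. Howison, Reisinger and Witte~\cite{HRW} prove bounds of order $1/\lambda$, and compute leading terms for options on one asset by formal matched expansions. As far as we know, exact constants have been proved only in explicitly solvable one-dimensional models.

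In this article we find the exact leading term in general. Let $V$ be the classical value, $\tau$ the classical exercise time and $\beta$ the discount rate. Let $\kappa$ be the rate at which value is lost by waiting beyond $\tau$; it is given by \eqref{eq:kappa} below. Suppose that a given effort yields $k$ times as many offers, so that the cost function is $C^{(k)}(\lambda)=C(\lambda/k)$, and let $H_{C^{(k)}}$ be the value of the constrained problem. Define
\begin{equation}\label{eq:fees}
\Psi(u)=\inf_{\lambda>0}\frac{u+C(\lambda)}{\lambda},\qquad \Phi(u)=\int_0^1\Psi(ru)\,dr .
\end{equation}
We prove that, for almost every strike,
\begin{equation}\label{eq:headline}
\lim_{k\uparrow\infty}k\,(V-H_{C^{(k)}})=\E\big[e^{-\beta\tau}\Psi(\kappa);\,\OJ\big]+\E\big[e^{-\beta\tau}\Phi(\kappa);\,\OC\big].
\end{equation}
Here $\OJ$ and $\OC$ are the events that the stopping region is entered before the horizon by a jump, and continuously. The only inputs to the right-hand side are the classical solution and the scalar minimisation in \eqref{eq:fees}. The full result, Theorem~\ref{thm:main}, is uniform over cost functions, which need not be convex, monotone or continuous. Exceptional strikes do exist, but in the usual scale-invariant models there are at most two (Theorem~\ref{thm:scale}).

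The difficulty is that the fee is decided in a thin layer around the exercise boundary, and in our generality there is no regularity theory for this boundary. The theory of Caffarelli~\cite{Caf} requires ellipticity, and results even for the Kolmogorov operator of Asian options are recent, see Bowman~\cite{Bowman} and Nystr\"om~\cite{Nystrom}. We treat the strike as a time parameter for the increasing family of exercise times, and differentiate. At almost every strike this forces the time value of the option, near a creeping exercise time, to look like the squared negative part of a one-dimensional Brownian motion (Proposition~\ref{prop:blowup}). This is a second-order principle of smooth fit which needs neither ellipticity nor hypoellipticity. The idea that a free boundary improves for almost every value of a parameter is due, for the Laplacian and by other methods, to Monneau~\cite{Monneau} and Figalli, Ros-Oton and Serra~\cite{FRS}.

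One consequence of \eqref{eq:headline} is a measure of the benefit of seeing the boundary approach. Since $\Psi$ is concave and non-decreasing, $\frac12\Psi\le\Phi\le\Psi$. Advance warning saves half of the fee when the rate is fixed, a third when costs are quadratic, and nothing when costs are linear.

\section{The set-up}\label{sec:setup}

Let $W$ be an $m$-dimensional Brownian motion, $\pi$ a Poisson random measure with $\sigma$-finite intensity $dt\,\nu(dz)$, and $\Pi$ a Poisson random measure of unit intensity on $\R_+^2$. They are independent, and $(\sF_t)$ is their augmented filtration. Fix $\beta>0$ and a horizon $T\in(0,\infty]$. The state $X$ takes values in $\R^d$, or in any separable Hilbert space, and solves
\[
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s+\int j(s,X_{s-},z)\,\big(\pi(ds,dz)-ds\,\nu(dz)\big).
\]
We write $P_s=(s,X_s)$. Under $\Prob^p$ the process starts from $p=(t,x)$, and $D_s=e^{-\beta(s-t)}$. Any term with a factor $D_\infty$ is zero. The payoff is $(g(P_s)-K)_+$, with strike $K\in\R$.

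Call a function $F$ \emph{$L$-regular} if $|F(t,x)|\le L(1+|x|)$ and
\[
|F(t,x)-F(t',x')|\le L\big(|x-x'|+(1+|x|)|t-t'|^{1/2}\big).
\]
The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] $b$, $\sigma$ and $g$ are $L$-regular, and $j(\cdot,\cdot,z)$ is $w(z)$-regular, where $\int w^2d\nu<\infty$.
\item[(A2)] There is an $L$-regular $f$ such that $D_sg(P_s)+\int_t^sD_uf(P_u)du$ is a martingale under each $\Prob^p$.
\item[(A3)] If $T=\infty$ then, for some $\beta'<\beta$, we have $\E|X^{t,x}_s|\le Le^{\beta'(s-t)}(1+|x|)$ and $\E|X_s^{t,x}-X_s^{t,x'}|\le Le^{\beta'(s-t)}|x-x'|$.
\end{itemize}
For smooth $g$ we have $f=(\beta-\partial_t-\mathcal A)g$, where $\mathcal A$ is the generator of $X$. In particular (A2) is automatic if $g$ is a linear function of $x$, as it is for calls, puts, baskets and spreads. For exponential Brownian motion, (A3) is the condition of \cite{HZ} that the drift is less than $\beta$. On a finite horizon, path-dependent coefficients can be included by adding the stopped path, as an element of $L^2[0,T]$, to the state.

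The letter $c$ denotes constants which may change from line to line. The usual estimates for stochastic differential equations, summed over unit intervals if $T=\infty$, give for $u\le1$
\begin{equation}\label{eq:moments}
\E^p\sup_{s\le t+u}|X_s-x|^2\le cu(1+|x|)^2,\qquad \E^p\sup_{s}D_s|X_s|\le c(1+|x|).
\end{equation}
They also give $\E\sup_sD_s|X^{t,x}_s-X^{t,x'}_s|\le c|x-x'|$, and $D_sX_s\to0$ if $T=\infty$.

A \emph{cost function} is a Borel map $C:[0,\infty)\to[0,\infty]$ which is finite at some positive rate and vanishes at some rate. An agent who uses a costless rate and declines all offers is \emph{idle}. Infinite costs mark infeasible rates, so upper and lower bounds on the rate are allowed. The function $\Psi$ in \eqref{eq:fees} is concave, non-decreasing and continuous on $[0,\infty)$. We measure the size of the friction by
\[
\epsilon=\Psi(1),\qquad\text{so that}\qquad \Phi(u)\le\Psi(u)\le\epsilon(1+u),
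\]
and we assume $\epsilon>0$.

A \emph{strategy} consists of a predictable, locally integrable rate $\Lambda\ge0$ and a stopping time $\theta\le T$. Offers arrive at those times $s$ for which $\Pi$ has an atom in $\{s\}\times[0,\Lambda_s]$, and $\theta$ must be an offer time unless $\theta=T$. Thus an unsold option is settled at maturity. The value of the constrained problem is
\[
H_C(p,K)=\sup_{\Lambda,\theta}\E^p\Big[D_\theta(g(P_\theta)-K)_+-\int_t^\theta D_sC(\Lambda_s)\,ds\Big].
\]
A sale before $T$ has an intensity $\Lambda'$ with $0\le\Lambda'\le\Lambda$. Almost surely it does not coincide with a jump of $X$, or with a given stopping time of $(W,\pi)$.

\subsection{Some results for the liquid problem}

Let $V(p,K)=\sup_{t\le\tau\le T}\E^p[D_\tau(g(P_\tau)-K)_+]$, and define the \emph{time value}
\[
U(p,K)=V(p,K)-g(p)+K\ge0 .
\]
It is convex, non-decreasing and $1$-Lipschitz in $K$. It is also $c$-regular in $p$, locally uniformly in $K$. The bound in $x$ follows by using the same stopping time from both points, and the bound in $t$ then follows from \eqref{eq:moments} and dynamic programming over $[t,t']$. Let
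\[
\tau_K=\inf\{s\in[t,T]:U(P_s,K)=0\},\qquad\inf\emptyset=\infty .
\]
We use the following standard facts (El Karoui~\cite{EK}; El Karoui, Lepeltier and Millet~\cite{ELM}). We have $V(p,K)=\E^p[D_{\tau_K}(g(P_{\tau_K})-K)]$. There is a continuous increasing process $A$, which starts at zero and grows only when $U(P_s,K)=0$, such that $D_sV(P_s,K)+A_s$ is a uniformly integrable martingale. Hence, for bounded stopping times $\zeta\le T$,
\begin{equation}\label{eq:dp}
U(p,K)=\E^p\Big[D_\zeta U(P_\zeta,K)+\int_t^\zeta D_s(\beta K-f(P_s))\,ds+A_\zeta\Big].
\end{equation}

The times $\tau_K$ increase with $K$. Since $X$ is quasi-left-continuous and $U$ is continuous, $\tau_{K'}\uparrow\tau_K$ almost surely as $K'\uparrow K$. Optimality of $\tau_K$ makes $\E^p[1-D_{\tau_K}]$ a subgradient of $U(p,\cdot)$ at $K$. Therefore, for $K_1<K_2$ and any stopping time $\zeta$, on $\{\zeta\le\tau_{K_1}\wedge T\}$,
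\begin{equation}\label{eq:envelope}
D_\zeta\big(U(P_\zeta,K_2)-U(P_\zeta,K_1)\big)=\int_{K_1}^{K_2}\E^p[D_\zeta-D_{\tau_{K'}}\,|\,\sF_\zeta]\,dK' .
\end{equation}
We write
\[
R(K_1,K_2)=D_{\tau_{K_1}}U(P_{\tau_{K_1}},K_2)=\int_{K_1}^{K_2}\E^p[D_{\tau_{K_1}}-D_{\tau_{K'}}\,|\,\sF_{\tau_{K_1}}]\,dK' .
\]

For $t<T$ let $\xi(p)=\sup\{K:U(p,K)=0\}$, so that the stopping region is $\{\xi\ge K\}$. This is the exercise signal of Bank and El Karoui~\cite{BEK} and Bank and F\"ollmer~\cite{BF}. Put $\|p-p'\|=|x-x'|+|t-t'|^{1/2}$. The first lemma says that a change of state can be offset by a comparable change of strike. See De Angelis and Stabile~\cite{DS} for related probabilistic estimates on stopping boundaries.

\begin{lem}\label{lem:cone}
Let $p_*=(t_*,x_*)$ with $t_*<T$, and fix a bounded set of strikes. There is a constant $L_*$ such that for these strikes, and all $p,p'$ near $p_*$,
\[
U(p',K)\le U(p,K+L_*\|p-p'\|).
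\]
In particular $\xi$, truncated to any bounded interval, is locally Lipschitz for $\|\cdot\|$.
\end{lem}

\begin{proof}
Let $\delta=\|p-p'\|\in(0,1]$. Run $P$ from $p$ and $P'$ from $p'$ with the same noise, and index both by elapsed time $s$. Fix $s_0\in(0,1]$ so that $t+s_0<T$ throughout the neighbourhood. Put $r_s=X'_s-X_s$ and
\[
Z_s=\delta^{-2}|r_s-r_0|^2+|X_s-x|^2+s/s_0 .
\]
Let $\zeta$ be the first time that $Z_s\ge1$ or $U(P'_s,K)=0$. Before $\zeta$ both processes are bounded, their coefficients $b,\sigma,f$ differ by at most $c\delta$, and their coefficients $j$ differ by at most $c\delta w$. It\^o's formula gives $\E Z_\zeta\le c\,\E\zeta$.

We have $U(P'_\zeta,K)-U(P_\zeta,K)\le c\delta Z_\zeta$. This is trivial if $U(P'_\zeta,K)=0$. Otherwise $Z_\zeta\ge1$, and by regularity the difference is at most $c\delta(1+\sqrt{Z_\zeta})$. Now apply \eqref{eq:dp} at $(p',K)$, where $A_\zeta=0$, and at $(p,K+a)$ with $a>0$. We find
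\[
U(p',K)-U(p,K+a)\le(c\delta-a\beta e^{-\beta s_0})\,\E\zeta ,
\]
which is non-positive for $a=L_*\delta$ with $L_*$ large.
\end{proof}

Fix $K$. On $\{\xi\ge K\}$ define the \emph{cost of delay}
\begin{equation}\label{eq:kappa}
\kappa(p)=f(p)-\beta K-\int U(t,x+j(p,z),K)\,\nu(dz).
\end{equation}
The integral is a credit for the chance that a jump restores some time value. The next proof uses a local time argument in the manner of Jacka~\cite{Jacka}.

\begin{lem}\label{lem:kappa}
We have $0\le\kappa(p)\le c(1+|x|)$. The function $\kappa$ is upper semi-continuous, and is continuous on $\{\xi>K\}$. Moreover $dA_s=D_s\alpha_s\,ds$, where $\alpha_s=0$ if $\xi(P_s)<K$, $\alpha_s=\kappa(P_s)$ if $\xi(P_s)>K$, and $0\le\alpha_s\le\kappa(P_s)$ if $\xi(P_s)=K$.
\end{lem}

\begin{proof}
In \eqref{eq:dp} take for $\zeta$ the earlier of $t+u$ and the first jump with $w>\delta$. The compensation formula gives
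\[
0\ge\E^p\int_t^\zeta D_s\Big(\beta K-f(P_s)+\int_{w>\delta}U(s,X_s+j(P_s,z),K)\,\nu(dz)\Big)ds .
\]
Divide by $u$, and let $u\downarrow0$ and then $\delta\downarrow0$, to get $\kappa\ge0$. The upper bound is clear, and semi-continuity is Fatou's lemma. Near a point of the open set $\{\xi>K\}$ the integrand in \eqref{eq:kappa} vanishes for small $w$ and is at most $cw$, which gives continuity.

Let $Z_s=D_sU(P_s,K)\ge0$, with local time $L^0$ at zero. The Tanaka--Meyer formula reads $\int\I{Z_-=0}dZ=\sum\I{Z_-=0}Z+\frac12L^0$. Taking compensators,
\[
dA_s+\tfrac12dL^0_s=\I{Z_s=0}D_s\kappa(P_s)\,ds .
\]
Finally, $L^0$ is constant on intervals where $Z\equiv0$, and countably many such intervals cover $\{s:\xi(P_s)>K\}$.
\end{proof}

\subsection{The liquidity discount}

Let $\sL_C(p)=V(p,K)-H_C(p,K)$. Since idling is free, the agent need never accept an offer when $g<K$, and $H_C$ is unchanged if we drop the positive part on $\{\theta<T\}$. Optional sampling then gives
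\[
\sL_C(p)=\inf_{\Lambda,\theta}\E^p\Big[D_\theta U(P_\theta,K)\I{\theta<T}+\int_t^\theta D_s(\alpha_s+C(\Lambda_s))\,ds\Big].
\]
The three terms are the losses from selling early, from selling late and from searching.

For a fixed strategy of finite expected cost, viewed as a functional of the noise after the starting time, the agent's objective is continuous in $p$. So $H_C$ is a supremum over countably many strategies, nearly optimal strategies can be chosen measurably, and dynamic programming holds in its usual form: for a stopping time $\zeta$ of $(W,\pi)$,
\begin{equation}\label{eq:dpp}
\begin{split}
\sL_C(p)=\inf_{\Lambda,\theta}\E^p\Big[&D_\theta U(P_\theta,K)\I{\theta<\zeta\wedge T}+\int_t^{\theta\wedge\zeta}D_s(\alpha_s+C(\Lambda_s))\,ds\\
&+D_\zeta\sL_C(P_\zeta)\I{\theta>\zeta}\Big].
\end{split}
\end{equation}
Also, because $C(\lambda)\ge\Psi(0)\lambda$,
\begin{equation}\label{eq:linear}
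\E^p\int_t^{\theta\wedge\zeta}D_sC(\Lambda_s)\,ds\ge\Psi(0)\,\E^p[D_\theta;\,\theta<\zeta\wedge T].
\end{equation}

\begin{lem}\label{lem:crude}
$\sL_C(p)\le c\,\epsilon(1+|x|)$, where $c$ does not depend on $C$.
\end{lem}

\begin{proof}
Choose $\lambda$ with $1+C(\lambda)\le2\epsilon\lambda$. Starting in the stopping region, search at rate $\lambda$ and accept the first offer. By (A2) and \eqref{eq:moments} the loss is at most
\[
\E^p\int_t^\theta D_s\big(|f(P_s)-\beta K|+C(\lambda)\big)ds\le\frac{c(1+|x|)+C(\lambda)}{\lambda}.
\]
From other points, idle until $\tau_K$ and use \eqref{eq:moments} again.
\end{proof}

\section{Heuristics}

Let $G=g-K-H_C$ be the gain from accepting an offer, so that $\sL_C=G+U$. Let $C^*(a)=\sup_\lambda\{\lambda a-C(\lambda)\}$, of which $\Psi$ is the inverse. As in \cite{HZ} we expect
\[
(\partial_t+\mathcal A-\beta)H_C+C^*(G_+)=0 .
\]
Well inside the stopping region the first term is close to $-\kappa$, and so $G\approx\Psi(\kappa)$. This is the fee after a jump.

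Now suppose that the process approaches a smooth boundary, and that its signed distance $y$ from the boundary, in suitable units, moves like a standard Brownian motion. Take $y>0$ in the stopping region. Smooth fit suggests $U\approx\kappa y_-^2$, and in a thin layer
\[
\tfrac12G''=C^*(G_+)-\kappa,\qquad G(\infty)=\Psi(\kappa).
\]
For a constant rate this is the inner equation of \cite{HRW}. In general it has the first integral
\[
\tfrac14(G')^2=\int_G^{\Psi(\kappa)}\big(\kappa-C^*(a_+)\big)\,da .
\]
When $G\le0$ the right-hand side equals $\kappa(\Phi(\kappa)-G)$, and so $G=\Phi(\kappa)-\kappa(y-y_0)^2$. The discount $G+U$ stays bounded as $y\downarrow-\infty$ only if $y_0=0$, and it then equals $\Phi(\kappa)$. This is the fee for creeping.

The average in the definition of $\Phi$ has an interpretation. The optimal rate is $(C^*)'(G)$ where $G>0$, and differentiating the equation shows that $G'$ solves the equation for the occupation density before the sale. So the position at the sale has law proportional to $(C^*)'(G)G'dy=dC^*(G)$. In other words, at the sale $C^*(G)$ is uniform on $[0,\kappa]$.

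\subsection{First example: a call with quadratic costs}

Let $dX=\sigma X\,dW+\mu X\,dt$ with $\sigma>0$ and $\mu<\beta$, and let $g(x)=x$, $K>0$ and $T=\infty$. Let $\vartheta>1$ solve $\frac12\sigma^2\vartheta(\vartheta-1)+\mu\vartheta=\beta$. The classical threshold is $x^*=\vartheta K/(\vartheta-1)$, and $\kappa(x^*)=(\beta-\mu)x^*-\beta K=\frac12\sigma^2\vartheta K$. For $C(\lambda)=\eta\lambda^2/2$ we have $\Psi(u)=\sqrt{2\eta u}$ and $\Phi=\frac23\Psi$. The prediction, confirmed by Theorem~\ref{thm:scale}, is that as $\eta\downarrow0$
\[
V(x)-H_C(x)\sim\begin{cases}\frac23\,\sigma\sqrt{\eta\vartheta K}\,(x/x^*)^\vartheta,&0<x<x^*,\\[2pt] \sqrt{2\eta((\beta-\mu)x-\beta K)},&x>x^*.\end{cases}
\]
The second line agrees with the square-root term in the expansion for large $x$ in \cite{HZ}.

\section{Verification}

The heuristics assume a smooth boundary with Brownian noise across it, and our hypotheses provide neither. Most of this section is spent showing that, for almost every strike, the process behaves as if they did. Fix $p_0=(0,x_0)$ and write $\Prob=\Prob^{p_0}$.

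\subsection{Typical strikes}

The following lemma is a variant of the differentiation theory of Airault and F\"ollmer~\cite{AF}, with the strike in the role of time.

\begin{lem}\label{lem:diff}
For almost every $K$ there are a constant $Q$ and a finite random variable $\Gamma\ge0$ such that $\E R(K_1,K_2)\le Q(K_2-K_1)^2$ whenever $K_1\le K\le K_2$, and, for all real $\mu<\mu'$,
\[
h^{-2}R(K+\mu h,K+\mu'h)\to\tfrac12\Gamma(\mu'-\mu)^2\quad\text{in probability as }h\downarrow0 .
\]
\end{lem}

\begin{proof}
The first claim holds wherever the bounded monotone function $K\mapsto\E D_{\tau_K}$ is differentiable.

For the second, restrict to a bounded interval of strikes. Call $[K_1,K_2)\times E$ a rectangle if $E\in\sF_{\tau_{K_1}}$. Finite unions of rectangles form an algebra. On the $\sigma$-algebra it generates, consider the finite measures $\mathsf l=dK\otimes\Prob$ and $\mathsf m=-d_KD_{\tau_K}\,d\Prob$. By almost sure left-continuity, $\mathsf m$ gives the rectangle mass $\E[D_{\tau_{K_1}}-D_{\tau_{K_2}};E]$. Let $\mathsf m=\Gamma\,\mathsf l+\mathsf m^\perp$ be the Lebesgue decomposition. For each $i$ we can choose a finite linear combination $\Gamma^i$ of indicators of rectangles, and a finite union $O^i$ of rectangles, so that the measure
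\[
|\Gamma-\Gamma^i|\,\mathsf l+I_{O^i}\,\mathsf l+I_{(O^i)^c}\,\mathsf m^\perp
\]
has mass at most $2^{-i}$. Let $\eta_i$ be its marginal on the strikes, and denote sections by a subscript $K$. For almost every $K$ the Lebesgue derivatives $\eta_i'(K)$ exist, and
\[
\eta_i'(K)+\E|\Gamma_K-\Gamma^i_K|+\Prob(O^i_K)\to0\quad\text{as }i\uparrow\infty,
\]
since the sum over $i$ is integrable in $K$.

Take such a $K$ which is not an endpoint of any of the rectangles used. For $K_1<K_2$ near $K$, the sections of $\Gamma^i$ and $O^i$ are constant on $[K_1,K_2)$ and $\sF_{\tau_{K_1}}$-measurable. Testing $\mathsf m-\Gamma^i\mathsf l$ on rectangles $[K_1,K')\times E$ with $E\subseteq(O^i_K)^c$ gives, for $K_1<K'\le K_2$,
\[
\E\Big[\big|\E[D_{\tau_{K_1}}-D_{\tau_{K'}}|\sF_{\tau_{K_1}}]-\Gamma^i_K(K'-K_1)\big|;\,(O^i_K)^c\Big]\le\eta_i[K_1,K_2).
\]
Integrating over $K'$,
\[
\E\Big[\big|R(K_1,K_2)-\tfrac12\Gamma^i_K(K_2-K_1)^2\big|;\,(O^i_K)^c\Big]\le(K_2-K_1)\,\eta_i[K_1,K_2).
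\]
Put $K_1=K+\mu h$ and $K_2=K+\mu'h$, divide by $h^2$, and let $h\downarrow0$ and then $i\uparrow\infty$. The claim follows with the random variable $\Gamma_K$.
\end{proof}

\begin{defn}
A strike $K$ is typical if the conclusions of Lemma~\ref{lem:diff} hold and, almost surely, $K$ differs from $\xi(p_0)$, from $\sup_{s<T}\xi(P_s)$, and from $\xi(P_u)$ and $\sup_{s<u}\xi(P_s)$ for every jump time $u<T$ of $X$.
\end{defn}

Each path excludes countably many values, so by Fubini's theorem almost every strike is typical. Write $\tau=\tau_K$ and
\[
\OC=\{0<\tau<T,\ X_\tau=X_{\tau-}\},\qquad\OJ=\{\tau<T\}\setminus\OC .
\]
Thus a start in the stopping region counts as a jump. For typical $K$, continuity of $\xi$ gives the following, almost surely.
\begin{itemize}
\item On $\{\tau\ge T\}$, we have $\tau_{K'}\ge T$ for $K'$ near $K$.
\item On $\OJ$, we have $\xi(P_\tau)>K$, and $\tau_{K'}=\tau$ for $K'$ near $K$.
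\item On $\OC$, we have $\tau_{K'}<\tau$ for $K'<K$, and $P_{\tau_{K'}}\to P_\tau$ as $K'\uparrow K$.
\end{itemize}

We now turn Lemma~\ref{lem:diff} into a property of a deterministic sequence of starting points. Given $h_n\downarrow0$ and an integer $N\ge1$, write
\[
K_n=K-Nh_n,\qquad R_n(\mu,a)=h_n^{-2}R\big(K_n+\mu h_n,K_n+(\mu+a)h_n\big).
\]

\begin{defn}
A sequence $p_n=(t_n,x_n)\to p_*=(t_*,x_*)$, with $t_*<T$ and $K_n\le\xi(p_n)\le K$, is a regular approach with curvature $\gamma\in[0,\infty)$ if
\begin{itemize}
\item[(i)] $R_n(\mu,a)\to\frac12\gamma a^2$ in $\Prob^{p_n}$-probability, for all rational $\mu\ge0$ and $a>0$;
\item[(ii)] for each integer $i\ge1$, the functions $U(p_n,K+iw)\I{w>h_n}$ converge in $L^1(\nu)$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:approach}
Let $K$ be typical. Any sequence $h_n\downarrow0$ has a subsequence along which, almost surely on $\OC$ and for every $N$, the points $P_{\tau_{K_n}}$ form a regular approach to $P_\tau$ with curvature $\gamma=\Gamma/D_\tau$.
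\end{lem}

\begin{proof}
By Lemma~\ref{lem:diff}, along a subsequence we have almost surely $R_n(0,1)\to\Gamma/2$ and
\[
\E\big[1\wedge|R_n(\mu,a)-a^2R_n(0,1)|\;\big|\;\sF_{\tau_{K_n}}\big]\to0 .
\]
Since $R_n(0,1)$ is $\sF_{\tau_{K_n}}$-measurable, the strong Markov property gives (i).

Let $F_n=R(K_n,K+iw)\I{w>h_n}$. For each $z$ we have $F_n\le(N+i)w$ and $\E F_n\le Q(N+i)^2w^2$, and $F_n\to F=R(K,K+iw)$ on $\OC$. Dominated convergence, first under $\Prob$ and then under $\nu$, gives $\E[\int|F_n-F|d\nu;\OC]\to0$. So (ii) holds along a subsequence. There are countably many requirements, and we take a diagonal subsequence.
\end{proof}

\subsection{The time value near the exercise time}

\begin{prop}\label{prop:blowup}
Let $p_n\to p_*$ be a regular approach with curvature $\gamma$, and suppose $\kappa=\kappa(p_*)>0$. Then $\gamma>0$. Moreover, every subsequence has a further subsequence for which there is a unit vector $e\in\R^m$ with the following property. Let $Y^n$ be the Brownian motion
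\[
Y^n_s=-N\sqrt{\gamma/(2\kappa)}+e\cdot B^n_s,\qquad B^n_s=h_n^{-1}(W_{t_n+h_n^2s}-W_{t_n}).
\]
Then for every $S<\infty$, under $\Prob^{p_n}$,
\begin{gather}
\sup_{s\le S}\big|h_n^{-2}U(P_{t_n+h_n^2s},K)-\kappa(Y^n_s)_-^2\big|\to0\quad\text{in probability},\label{eq:blowU}\\
\E^{p_n}\int_0^S\big|\alpha_{t_n+h_n^2s}-\kappa\I{Y^n_s>0}\big|\,ds\to0 .\label{eq:blowA}
\end{gather}
\end{prop}

\begin{proof}
Write $h=h_n$, and for $s\ge0$ and $y\in\R^m$ let $p_n(s,y)=(t_n+h^2s,\,x_n+h\sigma(p_*)y)$.

\emph{Step 1: compactness.} Define
\[
v_n(s,y,\mu)=h^{-2}U(p_n(s,y),K_n+\mu h),\qquad\chi_n(s,y)=h^{-1}\big(\xi(p_n(s,y))-K_n\big).
\]
By (i) with $\mu=0$, $v_n(0,0,a)\to\frac12\gamma a_+^2$. By Lemma~\ref{lem:cone}, on compact sets and for large $n$,
\[
v_n(s',y',\mu)\le v_n\big(s,y,\mu+c(|y-y'|+|s-s'|^{1/2})\big).
\]
So the $v_n$ are locally bounded. Being convex in $\mu$ they are equicontinuous in $\mu$, and hence in all variables. The $\chi_n$ are equicontinuous too, and $0\le\chi_n(0,0)\le N$. Pass to locally uniform limits $v$ and $\chi$. Then $v$ is convex and non-decreasing in $\mu$, it vanishes for $\mu\le\chi$, and
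\begin{equation}\label{eq:growth}
0\le v\le\tfrac12\gamma\big(\mu+c(|y|+\sqrt s)\big)_+^2,\qquad|\chi|\le N+c(|y|+\sqrt s).
\end{equation}

At this scale only the Brownian motion is visible:
\begin{equation}\label{eq:approx}
h^{-1}\sup_{s\le S}\big\|P_{t_n+h^2s}-p_n(s,B^n_s)\big\|\to0\quad\text{in probability}.
\end{equation}
Indeed the drift contributes $O(h^2)$ and $\sigma$ is continuous. Jumps with $w>h$, which we call large, occur with probability at most $Sh^2\nu(w>h)=o(1)$. Their compensator is of order $h^2\int_{w>h}w\,d\nu=o(h)$. The other jumps form a martingale with variance of order $h^2\int_{w\le h}w^2d\nu=o(h^2)$. The analogue of \eqref{eq:approx} holds from any starting point $p_n(s,y)$.

\emph{Step 2: an equation.} If $p_n'=(t_n',x_n')$ satisfies $\|p'_n-p_n\|=O(h)$, and $K'_n=K+O(h)$, then
\begin{equation}\label{eq:jumps}
f(p_n')-\beta K_n'-\int_{w>h}U(t'_n,x'_n+j(p'_n,z),K'_n)\,\nu(dz)\to\kappa .
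\end{equation}
To see this, note that the integrand converges pointwise. For a small fixed $\delta$ it is at most $cw$ on $\{w>\delta\}$. On $\{h<w\le\delta\}$ it is at most $U(p_n,K+iw)$ for some $i$, by Lemma~\ref{lem:cone}. So (ii) and the generalised dominated convergence theorem apply.

Take a compact cylinder (an interval times a ball) inside $\{(s,y):\chi<\mu\}$, and a point $(s,y)$ in it. Start $P$ from $p_n(s,y)$. Let $\zeta$ be the first time that the rescaled space-time Brownian motion leaves the cylinder, or a large jump occurs, or the error in \eqref{eq:approx} exceeds a small constant. With probability tending to one the first of these comes first. Before $\zeta$ we have $\xi<K_n+\mu h$, so \eqref{eq:dp} holds at this strike with $A_\zeta=0$. Divide it by $h^2$. By the compensation formula, the event that $\zeta$ is a large jump contributes the time integral of the $\nu$-integral in \eqref{eq:jumps}. Off this event $\|P_\zeta-p_n\|=O(h)$, so the rescaled time value is bounded. In the limit, $v(s,y,\mu)$ is the expected value of $v$ at the exit point, less $\kappa$ times the expected duration. Hence $v(\cdot,\cdot,\mu)$ is smooth on $\{s>0,\ \chi<\mu\}$, and there
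\begin{equation}\label{eq:heat}
(\partial_s+\tfrac12\Delta_y)v=\kappa .
\end{equation}
In particular $v\not\equiv0$, so $\gamma>0$ by \eqref{eq:growth}. Since $v(0,0,\mu)=\frac12\gamma\mu_+^2$, it follows that $\chi(0,0)=0$.

\emph{Step 3: the curvature in the strike is constant.} Fix rational $\mu\ge0$ and $a>0$. The variable $R_n(\mu,2a)-2R_n(\mu,a)$ is non-negative by convexity, and tends to $\gamma a^2$ in probability. By \eqref{eq:envelope}, until time $\tau_{K_n+\mu h}\wedge T$ its conditional expectation given $\sF_u$ is
\begin{equation}\label{eq:second}
h^{-2}D_u\big\{U(P_u,K_n+(\mu+2a)h)-2U(P_u,K_n+(\mu+a)h)+U(P_u,K_n+\mu h)\big\}.
\end{equation}
At $u=t_n$ this also tends to $\gamma a^2$. So the convergence holds in $L^1$. By Doob's inequality, \eqref{eq:second} tends to $\gamma a^2$ in probability, uniformly until $\tau_{K_n+\mu h}\wedge T$.

For $s>0$ let $\bar\chi(s,y)\ge0$ be the maximum of $\chi$ on the segment from $(0,0)$ to $(s,y)$. The graph of $B^n$ stays in a given neighbourhood of this segment with a positive probability which does not depend on $n$. We can therefore choose outcomes $\omega_n$ along which the graph converges to the segment, and along which \eqref{eq:approx} and the countably many limits in (i) and \eqref{eq:second} all hold. We draw two conclusions.

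First, if $\mu>\bar\chi(s,y)$ is rational then $\tau_{K_n+\mu h}>t_n+h^2s$ for large $n$. So the second differences of $v(s,y,\cdot)$ starting at $\mu$ equal $\gamma a^2$. Thus there are functions $\phi$ and $r$ such that
\begin{equation}\label{eq:quadratic}
v(s,y,\mu)=\tfrac12\gamma\big(\mu-\phi(s,y)\big)^2+r(s,y)\qquad\text{for }\mu\ge\bar\chi(s,y).
\end{equation}
Second, if $0<\mu<\bar\chi(s,y)$ is rational then $\tau_{K_n+\mu h}\le t_n+h^2s$ for large $n$. A limit of the rescaled times gives a point $(s',y')$ of the segment with $\bar\chi(s',y')=\mu$. By (i), $v(s',y',\mu+a)=\frac12\gamma a^2$ for $a>0$, and so
\begin{equation}\label{eq:record}
\phi(s',y')=\mu .
\end{equation}

\emph{Step 4: identification of the limit.} For $\mu>\bar\chi$ we have
\[
\gamma\,(\mu+\tfrac12-\phi)=v(\cdot,\mu+1)-v(\cdot,\mu).
\]
So $(\partial_s+\frac12\Delta_y)\phi=0$ on $\{s>0\}$ by \eqref{eq:heat}, and $\phi$ tends to zero at the origin. Taking $\mu$ of order $1+|y|+\sqrt s$, convexity and \eqref{eq:growth} give $|\phi|\le c(1+|y|+\sqrt s)$. The interior estimate for the heat equation on a cylinder of radius $M$ and duration $M^2$ shows that the second spatial derivatives of $\phi$ at any given point are $O(1/M)$. Hence $\phi(s,y)=\mathbf n\cdot y$ for some $\mathbf n\in\R^m$.

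Since $v$ is non-decreasing in $\mu$, \eqref{eq:quadratic} gives $\phi\le\bar\chi$. Together with \eqref{eq:record} this shows that
\[
\bar\chi(s,y)=(\mathbf n\cdot y)_+ .
\]
Suppose $\mathbf n=0$. Then $v(s,y,\cdot)$ has zero right derivative at $0$, so it is constant on $(-\infty,0]$, and the constant is zero. Thus $v=\frac12\gamma\mu_+^2$, which contradicts \eqref{eq:heat}.

So $\mathbf n\ne0$. In the half-space $\{\mathbf n\cdot y>0\}$ the function $\bar\chi$ is strictly increasing along segments from the origin. Therefore $\chi=\bar\chi=\phi$ there, and $r=0$ there. But by \eqref{eq:heat} and \eqref{eq:quadratic}, $(\partial_s+\frac12\Delta_y)r=\kappa-\frac12\gamma|\mathbf n|^2$ on all of $\{s>0\}$. It follows that $\frac12\gamma|\mathbf n|^2=\kappa$, and then that $r\equiv0$, since solutions of the heat equation are analytic in $y$.

The strike $K$ corresponds to $\mu=N$. We have shown that $v(s,y,N)=\frac12\gamma(N-\mathbf n\cdot y)_+^2$, and that $\chi-N$ has the sign of $\mathbf n\cdot y-N$. With $e=\mathbf n/|\mathbf n|$, \eqref{eq:blowU} follows from \eqref{eq:approx} and Lemma~\ref{lem:cone}.

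For \eqref{eq:blowA}, fix $s>0$ and $\eta>0$, and ignore events whose probability tends to zero. If $Y^n_s<-\eta$ then $\xi<K$ and $\alpha=0$. If $Y_s^n>\eta$ then $\xi>K$, and $U(\cdot,K)$ vanishes within a distance of order $h$ of the current state. So jumps with $w\le h$ contribute to \eqref{eq:kappa} an amount of order at most $h^2\nu(w>c'h)=o(1)$, for some $c'>0$, and $\alpha\to\kappa$ by \eqref{eq:jumps}. The bound $\alpha\le c(1+|X|)$ supplies uniform integrability.
\end{proof}

\subsection{The fee}

The next lemma solves the layer equation without any regularity of $C$.

\begin{lem}\label{lem:cell}
Let $\kappa>0$. There are a function $G$ on $\R$ with Lipschitz derivative, and a Borel function $q:\R\to[0,\kappa]$, such that $\frac12G''=q-\kappa$ almost everywhere, and $G\le\Psi(q)$ with equality where $q>0$. The function $\ell(y)=G(y)+\kappa y_-^2$ takes values in $[0,2\Psi(\kappa)]$, and equals $\Phi(\kappa)$ when $\kappa y_-^2\ge\Phi(\kappa)$.
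\end{lem}

\begin{proof}
For $a\le\Psi(\kappa)$ let $\Psi^{-1}(a)=\min\{u\ge0:\Psi(u)\ge a\}$. This is less than $\kappa$ if $a<\Psi(\kappa)$. Solve
\[
G'=2\Big(\int_G^{\Psi(\kappa)}(\kappa-\Psi^{-1}(a))\,da\Big)^{1/2},\qquad G\big(-\sqrt{\Phi(\kappa)/\kappa}\big)=0,
\]
and hold $G$ constant if it reaches $\Psi(\kappa)$. Put $q=\Psi^{-1}(G)$ while $G<\Psi(\kappa)$, and $q=\kappa$ afterwards. The first assertions follow by differentiation and the continuity of $\Psi$. By Fubini's theorem $\int_0^{\Psi(\kappa)}(\kappa-\Psi^{-1})=\kappa\Phi(\kappa)$. So $G=\Phi(\kappa)-\kappa y^2$ to the left of the initial point. To its right, $0\le G\le\Psi(\kappa)$ and $\kappa y_-^2\le\Phi(\kappa)$.
\end{proof}

Let $C_n$ be cost functions with $\epsilon_n\downarrow0$, and put $h_n=\sqrt{\epsilon_n}$. Write $\Psi_n$, $\Phi_n$ and $\sL_n$ for the associated quantities.

\begin{prop}\label{prop:fee}
Let $p_*$ satisfy $t_*<T$ and $\xi(p_*)\ge K$, and let $\kappa=\kappa(p_*)$.
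\begin{itemize}
\item[(a)] If $\kappa>0$, and $p_n\to p_*$ is a regular approach with $\frac12\gamma N^2>1+\kappa$, then $\sL_n(p_n)=\Phi_n(\kappa)+o(\epsilon_n)$.
\item[(b)] If $\kappa>0$ and $\xi(p_*)>K$, then $\sL_n(p_*)=\Psi_n(\kappa)+o(\epsilon_n)$.
\item[(c)] If $\kappa=0$, $U(p_*,K+a)=o(a)$ as $a\downarrow0$, and $p_n\to p_*$, then for every $\delta>0$ we have $\Psi_n(0)-o(\epsilon_n)\le\sL_n(p_n)\le\Psi_n(\delta)+o(\epsilon_n)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) It is enough to work along a subsequence as in Proposition~\ref{prop:blowup}. Measure both elapsed time and money in units of $\epsilon_n$, and drop the index $n$. Running costs are unchanged and $\Psi$ is divided by $\epsilon_n$, so that now $\Psi(\kappa)\le1+\kappa$. Take $G,q,\ell$ from Lemma~\ref{lem:cell}. Since $\kappa Y_0^2=\frac12\gamma N^2$, we have $\ell(Y_0)=\Phi(\kappa)$.

Fix $S$ and $\eta\in(0,1)$. Let $\zeta$ be the earlier of $S$ and the first time that the difference in \eqref{eq:blowU} exceeds $\eta$. For a given strategy put
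\[
\Sigma=\E\Big[\kappa(Y_\theta)_-^2\I{\theta<\zeta}+\int_0^{\theta\wedge\zeta}\big(\kappa\I{Y_s>0}+C(\Lambda_s)\big)ds\Big].
\]
By Proposition~\ref{prop:blowup}, $\Sigma$ is within $\eta+o(1)$ of the undiscounted expectation of the first two terms in \eqref{eq:dpp}, uniformly over strategies. Discounting changes those terms by a factor $1-o(1)$. By Markov's inequality,
\[
\Prob(\theta>\zeta)\le\Prob(\zeta<S)+\Prob\Big(\int_0^S\I{Y_s>0}ds\le\sqrt S\Big)+\frac{\Sigma}{\kappa\sqrt S}.
\]
Among strategies with $\Sigma\le2+\kappa$ this tends to zero uniformly, as $n\uparrow\infty$ and then $S\uparrow\infty$.

Now $\kappa y_-^2=\ell-G$ and $\frac12\ell''=q-\kappa\I{y>0}$. It\^o's formula for $\ell(Y)$ and the compensation formula for $G(Y_\theta)$ give
\begin{equation}\label{eq:verify}
\Sigma=\Phi(\kappa)-\E[\ell(Y_\zeta);\theta>\zeta]+\E\int_0^{\theta\wedge\zeta}\big(q(Y_s)+C(\Lambda_s)-\Lambda'_sG(Y_s)\big)ds .
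\end{equation}
The integrand is non-negative, since $\Lambda'G\le\Lambda\Psi(q)\le q+C(\Lambda)$. So either $\Sigma>2+\kappa$, or $\Sigma$ is at least $\Phi(\kappa)$ less a negligible term. This proves the lower bound.

For the upper bound, compactness and the continuity of $\Psi$ give a Borel map $\lambda$ on $[0,\kappa]$, with finitely many values, such that $u+C(\lambda(u))\le\lambda(u)(\Psi(u)+\eta)$. Search at rate $\lambda(q(Y))$ and accept when $q(Y)>0$, and idle otherwise. The integrand in \eqref{eq:verify} is then at most $\eta\Lambda'$, so $\Sigma\le\Phi(\kappa)+\eta$. By Lemma~\ref{lem:crude}, \eqref{eq:moments} and the Cauchy--Schwarz inequality, the last term of \eqref{eq:dpp} contributes at most $c\,\Prob(\theta>\zeta)^{1/2}$. Let $n\uparrow\infty$, $S\uparrow\infty$ and $\eta\downarrow0$.

(b) Near $p_*$ we have $U(\cdot,K)=0$, and $\kappa(\cdot)$ is continuous. So \eqref{eq:blowU} and \eqref{eq:blowA} hold with $Y\equiv+\infty$. The argument for (a) applies with the constants $q=\kappa$ and $G=\ell=\Psi(\kappa)$.

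(c) We return to the original units. Consider strategies whose loss is at most $c\epsilon_n$. Using $\theta$ in the liquid problem with strike $K+a$ gives $a\,\E^{p_n}[1-D_\theta]\le U(p_n,K+a)+c\epsilon_n$. Letting $n\uparrow\infty$ and $a\downarrow0$, we see that $\theta-t_n\to0$ in probability. The lower bound follows from \eqref{eq:linear}.

For the upper bound, let $\zeta$ be the exit time from a small neighbourhood of $p_*$ in which $\kappa(\cdot)\le\delta$. Choose $\lambda_n$ with $(\delta+C_n(\lambda_n))/\lambda_n\le\Psi_n(\delta)+\epsilon_n/n$, and note that $\lambda_n\to\infty$. Search at rate $\lambda_n$ and accept in the stopping region, and idle elsewhere. The first two terms of \eqref{eq:dpp} contribute at most $(\delta+C_n(\lambda_n))/\lambda_n$. As in (a), it remains to show that $\Prob^{p_n}(\theta>\zeta)\to0$.

The subgradient inequality gives $\E^{p_n}[1-D_{\tau_{K+a}}]\le U(p_n,K+2a)/a$. So for small $a$ and all large $n$, with probability close to one, the process reaches $\{\xi\ge K+a\}$ while still close to $p_*$. By Lemma~\ref{lem:cone} and \eqref{eq:moments}, with probability close to one it then stays in the stopping region and in the neighbourhood for a time which does not depend on $n$. Since $\lambda_n\to\infty$, a sale occurs in this time with probability tending to one.
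\end{proof}

We can now prove the main result. With $\kappa=\kappa(P_\tau)$, define the expected fee
\[
\sE_C=\E[D_\tau\Psi(\kappa);\OJ]+\E[D_\tau\Phi(\kappa);\OC].
\]

\begin{thm}\label{thm:main}
Assume (A1)--(A3) and fix $p_0$. The following holds for every typical strike, and hence for almost every strike. For each $\delta>0$ there is an $\epsilon_0>0$ such that, for every cost function with $\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:main}
-\delta\epsilon\le V(p_0,K)-H_C(p_0,K)-\sE_C\le\delta\epsilon+\big(\Psi(\delta)-\Psi(0)\big)\Prob(\tau<T,\ \kappa=0).
\end{equation}
In particular \eqref{eq:headline} holds for every cost function. If $\kappa>0$ almost surely on $\{\tau<T\}$, then $V-H_C=\sE_C+o(\epsilon)$ uniformly in $C$.
\end{thm}

\begin{proof}
It suffices to show that any sequence $C_n$ with $\epsilon_n\downarrow0$ has a subsequence along which \eqref{eq:main} eventually holds. Take the subsequence of Lemma~\ref{lem:approach}. Let $F_n$ equal $\Psi_n(\kappa)$ on $\OJ$, $\Phi_n(\kappa)$ on $\OC$, and zero elsewhere. Fix $N$, let $\rho_n=\tau_{K_n}$, and let
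\[
E_N=\OC\cap\{\kappa>0,\ \tfrac12\gamma N^2\le1+\kappa\}.
\]
By Proposition~\ref{prop:blowup}, $\gamma>0$ on $\OC\cap\{\kappa>0\}$. So $\Prob(E_N)\to0$ as $N\uparrow\infty$.

The ratio $R(K,K+a)/a$ is monotone in $a$ and has mean at most $Qa$. Hence $U(P_\tau,K+a)=o(a)$ almost surely on $\{\tau<T\}$. So we may apply Proposition~\ref{prop:fee} path by path, with $p_n=P_{\rho_n}$ and $p_*=P_\tau$. Almost surely off $E_N$,
\begin{equation}\label{eq:pathwise}
-o(\epsilon_n)\le D_{\rho_n}\sL_n(P_{\rho_n})\I{\rho_n<T}-D_\tau F_n\le(\Psi_n(\delta)-\Psi_n(0))\I{\tau<T,\kappa=0}+o(\epsilon_n).
\end{equation}
By Lemmas~\ref{lem:kappa} and \ref{lem:crude}, both terms in the middle are at most $\epsilon_n$ times the integrable variable $c\sup_sD_s(1+|X_s|)$.

An agent who idles until $\rho_n$ loses nothing before then, so $\sL_n(p_0)\le\E[D_{\rho_n}\sL_n(P_{\rho_n});\rho_n<T]$. The upper bound follows from \eqref{eq:pathwise} and Fatou's lemma, on taking $N$ large.

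For the lower bound we must show that it does not pay to sell before $\rho_n$. Fix $a>0$ and let $\rho'=\tau_{K-a}$, so that $\rho'\le\rho_n$ for large $n$. Let $M=\inf_{s<\rho'\wedge T}D_sU(P_s,K)$. On $\{\tau<T\}$ we have $M>0$, since the path before $\rho'$ lies in a compact subset of $\{\xi\le K-a\}$. A sale before $\rho'$ loses at least $M$. On the $\sF_\theta$-measurable event $\{\rho'\le\theta<\rho_n\wedge T\}$, \eqref{eq:envelope} gives
\[
D_\theta U(P_\theta,K)\ge\E[R(K_n,K)\,|\,\sF_\theta].
\]
Use these facts and \eqref{eq:linear} in \eqref{eq:dpp}, with $\zeta=\rho_n$. We obtain $\sL_n(p_0)\ge\E[Z_n;\tau<T]$, where
\[
Z_n=\min\big\{M,\ D_{\rho_n}\sL_n(P_{\rho_n}),\ R(K_n,K)+D_\tau\Psi_n(0)\big\}
\]
and the third entry is omitted when $\rho'=\rho_n$.

Where $\kappa=0$ the third entry is at least $D_\tau F_n$. On $(\OC\cap\{\kappa>0\})\setminus E_N$ the same is true for large $n$, because
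\[
R(K_n,K)/\epsilon_n\to\tfrac12D_\tau\gamma N^2>D_\tau(1+\kappa)\ge D_\tau F_n/\epsilon_n .
\]
On $\OJ\cap\{\rho'=\tau\}$ the entry is omitted. So by \eqref{eq:pathwise}, $(D_\tau F_n-Z_n)_+=o(\epsilon_n)$ on $\{\tau<T\}$, outside $E_N\cup(\OJ\cap\{\rho'<\tau\})$. The probability of this exceptional event tends to zero as $N\uparrow\infty$ and $a\downarrow0$. Dominated convergence gives the lower bound.

Finally, the fee functions of $C^{(k)}$ are $\Psi/k$ and $\Phi/k$, and $\Psi$ is continuous at zero. So \eqref{eq:main} implies \eqref{eq:headline}.
\end{proof}

Because the theorem allows non-convex costs, we can perturb $C$ freely and recover the behaviour of the agent. Suppose that $C$ is finite and strictly convex, that $C(0)=0$, and that $C(\lambda)/\lambda$ tends to zero at zero and to infinity at infinity. For $u>0$ let $\lambda^*(u)$ be the unique minimiser in \eqref{eq:fees}, and put $\lambda^*(0)=0$. As $C$ is increasing, nothing is gained by generating offers which will be declined.

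\begin{cor}\label{cor:uniform}
Let $K$ be typical. For each $k$ take a strategy which accepts the first offer and is within $o(1/k)$ of optimal for $C^{(k)}$. Then for continuous $\psi$ with compact support in $(0,\infty)$,
\[
\E[D_\theta\,\psi(\Lambda_\theta/k);\theta<T]\to\E[D_\tau\psi(\lambda^*(\kappa));\OJ]+\E\Big[D_\tau\int_0^1\psi(\lambda^*(r\kappa))\,dr;\OC\Big].
\]
\end{cor}

\begin{proof}
Call the left-hand side $J_k$. For small $|\eta|$, $C_\eta(\lambda)=C(\lambda)+\eta\lambda\psi(\lambda)$ is a cost function. Under $C_\eta^{(k)}$ the expected cost of the given strategy increases by $\eta J_k/k$. So \eqref{eq:headline} gives $\sE_{C_\eta}-\sE_C\le\liminf_k\eta J_k$. The function $\Psi_\eta(u)=\inf_\lambda\{(u+C(\lambda))/\lambda+\eta\psi(\lambda)\}$ is Lipschitz in $\eta$, uniformly in $u$, and has derivative $\psi(\lambda^*(u))$ at $\eta=0$. Divide by $\eta$ and let $\eta\to0$ from each side.
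\end{proof}

\section{Scale-invariant models}

In many models a change of strike is the same as a change of initial prices. If prices have a density, the process then smooths out the exceptional strikes.

\begin{thm}\label{thm:scale}
Suppose that $X$ is $\R^d$-valued, that $b,\sigma,j$ and $g$ are positively homogeneous of degree one in $x$, and that under $\Prob^{p_0}$ the variable $X_s$ has a density for each $s\in(0,T)$. Then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform} hold for every $K\notin\{0,\xi(p_0)\}$.
\end{thm}

\begin{proof}
If $K<\xi(p_0)$ we use parts (b) and (c) of Proposition~\ref{prop:fee}. So let $u_0=U(p_0,K)>0$. Fix $\delta$ and a sequence $C_n$ with $\epsilon_n\downarrow0$. Call a starting point good if \eqref{eq:main} holds there along this sequence with $o(\epsilon_n)$ in place of $\delta\epsilon_n$. We must show that $p_0$ is good.

Multiplying $x$, $K$ and $C$ by $a>0$ multiplies $V$, $H_C$, $\kappa$ and $\sE_C$ by $a$, and replaces $\Psi(u)$ with $a\Psi(u/a)$. Since $K\ne0$, Theorem~\ref{thm:main} at the starting point $(s,x)$ shows that $(s,ax)$ is good for almost every $a$. So for fixed $s$ the points which are not good form a Borel set which meets each ray in a null set. Hence $P_s$ is almost surely good.

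Let $\zeta$ be the earlier of $s$ and the first time that $U(P,K)\le u_0/2$. By \eqref{eq:dpp},
\[
\E\big[(\tfrac12D_su_0)\wedge D_\zeta\sL_n(P_\zeta)\big]\le\sL_n(p_0)\le\E[D_\zeta\sL_n(P_\zeta)].
\]
Let $E_s$ be the event that $U(P,K)>u_0/2$ throughout $[0,s]$. On $E_s$ we have $\zeta=s<\tau$, and we use the goodness of $P_s$, the Markov property and dominated convergence. The complement contributes at most $c\epsilon_n\E[\sup_uD_u(1+|X_u|);E_s^c]$ to these bounds and to $\sE_{C_n}$. Let $n\uparrow\infty$ and then $s\downarrow0$. The proof of Corollary~\ref{cor:uniform} used only \eqref{eq:headline}.
\end{proof}

This covers the call of \cite{HZ}, and calls, puts, baskets and spreads on correlated, non-degenerate exponential Brownian motions, with or without square-integrable jumps. It also covers the degenerate case of an American Asian option in the Black--Scholes model. There the state is the price $x_1$ and its integral $x_2$, and $g=x_2/(t_0+t)$, where $t_0>0$ is the averaging time already elapsed.

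\section{Further examples}

\subsection{A constant rate}

Let $C$ vanish at $\lambda$ and be infinite elsewhere, and write $V_\lambda$ for the value. This is the model of Dupuis and Wang, or equivalently the penalty approximation. Here $\Psi(u)=u/\lambda$, and so
\[
\lambda(V-V_\lambda)\to\E[D_\tau\kappa;\OJ]+\tfrac12\E[D_\tau\kappa;\OC].
\]
For the Black--Scholes put with strike $\bar K$, interest rate $\beta$ and no dividends, take $g=-x$ and $K=-\bar K$. Then $\kappa=\beta\bar K$, and throughout the continuation region the limit is $\frac12\beta\bar K\,\E[e^{-\beta\tau};\tau<T]$. Inside the stopping region it is $\beta\bar K$. This proves the halving of the error across the boundary which is studied formally in \cite{HRW}.

\subsection{Power, concave and entropic costs}

If $C(\lambda)=\eta\lambda^r$ with $r>1$, then
\[
\Psi(u)=r\,\eta^{1/r}\Big(\frac{u}{r-1}\Big)^{1-1/r},\qquad\Phi=\frac{r}{2r-1}\Psi ,
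\]
so every ratio between $\frac12$ and $1$ occurs. If $C$ is increasing and concave with $C(0)=0$, then $\Psi$ and $\Phi$ both equal the constant $\lim_{\lambda\uparrow\infty}C(\lambda)/\lambda$. For the perpetual call, Hobson and Zeng show that in this case the description by a fee is exact.

The cost $C(\lambda)=\eta(\lambda\log\lambda-\lambda+1)$ is of the kind used to regularise stopping problems in reinforcement learning, see Dong~\cite{Dong}. As $\eta\downarrow0$ these costs are not rescalings of one function, so the uniformity in Theorem~\ref{thm:main} is needed. We have $\Psi(u)=\eta\log(1+u/\eta)$. If $\kappa>0$ on $\{\tau<T\}$, then $(V-H_C)/(\eta\log(1/\eta))\to\E[D_\tau;\tau<T]$.

\subsection{Downward jumps}

Let $X$ be a square-integrable, spectrally negative L\'evy process with Gaussian coefficient $\sigma\ge0$, and let $g(x)=x$ and $T=\infty$. Let $\vartheta>0$ solve $\log\E e^{\vartheta(X_1-X_0)}=\beta$. The threshold is $x^*=K+1/\vartheta$, and below it $V(x)=\vartheta^{-1}e^{\vartheta(x-x^*)}$. Letting $x\uparrow x^*$ in the equation $(\mathcal A-\beta)U=f-\beta K$ gives $\kappa(x^*)=\frac12\sigma^2\vartheta$. So for $x<x^*$ the expected fee is $e^{\vartheta(x-x^*)}\Phi(\frac12\sigma^2\vartheta)$, and the jumps enter only through $\vartheta$. If $\sigma=0$ then $\kappa=0$, so that case of Theorem~\ref{thm:main} does arise.

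\subsection{An exceptional strike}

Let $X$ be Brownian motion, $T=\infty$, $g(x)=\cos x$ and $K=1$. Then $V=H_C=0$. But $\tau$ is the hitting time of $2\pi\mathbb Z$ and $\kappa=\frac12$, so $\sE_C>0$. The formula fails because stopping is tied with continuing, and the agent can avoid the fee by never selling. Thus Theorem~\ref{thm:main} cannot be extended to all strikes.

\section{Conclusion and discussion}

Optimal stopping with costly search has few explicit solutions, but when the friction is small its effect is simple. The cost of effort enters only through the concave function $\Psi$. The dynamics enter only through the discount at the classical exercise time, the cost of delay at that time, and the manner in which the stopping region is entered. One solution of the liquid problem therefore prices every search technology to leading order.

The reason is Proposition~\ref{prop:blowup}, which concerns the liquid problem alone. At a typical strike, if the process creeps to a point where delay is costly, then there is Brownian noise across the boundary, and the time value is locally that of a one-dimensional problem. This may be useful for other small frictions.

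Some questions remain. We obtain no rate for the remainder. Assumption (A2) excludes payoffs with kinks in the money, and concave kinks are known to change the order of the loss \cite{HRW}. We have not treated coefficients which fail to be Lipschitz, as in the Heston model. Nor have we treated the unavoidable running costs allowed in \cite{HZ}, which alter the liquid problem as well as the constrained one.

\end{document}
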